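\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-nn}{Theorem}
\newtheorem*{theorem-main}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cs}{\mathcal{C}}
\newcommand{\mff}{\mathfrak{F}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\sh}{\mathsf{H}}

\begin{document}
\title{Balanced cross sections of Borel flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

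\begin{abstract}
Every free Borel flow has a cross section with two prescribed rationally independent gaps in which the number of gaps of the first kind, among any $n$ consecutive ones, differs from $\rho n$ by at most $g(n)$. Here $\rho\in(0,1)$, and $g\ge1$ is any function tending to infinity. No better bound holds for all flows. For each $g$ we also find the exact entropy threshold below which the sequence of gaps can be made to determine the point.
\end{abstract}

\maketitle

\section{Introduction}

A Borel flow is a Borel action of $\R$ on a standard Borel space $\Omega$. When the flow is free, a cross section $\cs\subseteq\Omega$ cuts every orbit into intervals, whose lengths are called gaps. The flow can be recovered from the gaps together with the map $\phi_\cs$ that takes each point of $\cs$ to its successor. This paper asks how evenly the gaps can be arranged.

Let $\alpha$ and $\beta$ be rationally independent positive reals. A cross section is \textbf{$\{\alpha,\beta\}$-regular} if each of its gaps equals $\alpha$ or $\beta$. A point $x$ of such a cross section has a \textbf{gap sequence} $\pi_\cs(x)\in\{0,1\}^\Z$, whose $i$th term is $1$ exactly when the gap following $\phi^i_\cs(x)$ is $\alpha$. We write
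\[ S_n(x)=\pi_\cs(x)_0+\dots+\pi_\cs(x)_{n-1} \]
for the number of $\alpha$-gaps among the $n$ gaps following $x$. The cross section is \textbf{generating} if $\pi_\cs$ is injective.

\subsection{Known results}

Cross sections were constructed by W.~Ambrose \cite{Amb} for ergodic flows and by V.~M.~Wagh \cite{Wagh} for Borel flows. D.~Rudolph \cite{Rud} showed that, after a null set is discarded, a free ergodic flow has an $\{\alpha,\beta\}$-regular cross section. His cross section can be taken generating if the entropy is small enough relative to $\alpha$ and $\beta$; see M.~Krutina \cite{Kru} for the non-ergodic case. U.~Krengel \cite{Kre} showed that the proportion of $\alpha$-gaps can be prescribed. Regular cross sections on all orbits were obtained by K.~Slutsky \cite[Theorem 9.1]{Slu}.

\begin{theorem-nn}[Slutsky]
For each $\rho\in(0,1)$, every free Borel flow has an $\{\alpha,\beta\}$-regular cross section on which $S_n(x)/n\to\rho$ uniformly in $x$.
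\end{theorem-nn}

The sequel \cite{Slu2} treats general sets of gaps, without frequencies. The theorem gives no rate of convergence, and it does not say when the cross section can be generating. Two results about single automorphisms suggest what to expect. G.~Hal\'asz \cite{Hal} found, in any aperiodic ergodic system, non-trivial sets whose ergodic sums deviate from the mean by an arbitrarily slowly growing amount almost everywhere. M.~Hochman \cite{Hoc} proved a version of Krieger's generator theorem that is valid on every orbit.

\subsection{Main Theorem}

Fix $\rho\in(0,1)$. Given $g:\Z^{>0}\to[0,\infty)$, call an $\{\alpha,\beta\}$-regular cross section \textbf{$g$-balanced} if
\[ |S_n(x)-\rho n|\le g(n)\quad\text{for all }x\in\cs\text{ and all }n\ge1. \]
The binary sequences obeying this bound on all their blocks form a subshift $Y_g$. Let $h_g$ be the topological entropy of the flow over $Y_g$ with gaps $\alpha$ and $\beta$; see \eqref{eq:hg}.

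\begin{theorem-main}[see Corollary \ref{cor:part1} and Theorems \ref{thm:generating} and \ref{thm:critical}]
Let $\alpha,\beta>0$ be rationally independent, let $\rho\in(0,1)$, and let $g:\Z^{>0}\to[0,\infty)$.
\begin{enumerate}[(I)]
\item Every free Borel flow has a $g$-balanced cross section if and only if $g(n)\to\infty$ and each interval $[\rho n-g(n),\rho n+g(n)]$ contains at least two integers. In particular, any $g\ge1$ tending to infinity will do.
\item Suppose $g$ satisfies these conditions. Then $h_g>0$, and a free Borel flow has a generating $g$-balanced cross section whenever all its ergodic invariant probability measures have entropy less than $h_g$. This becomes false if ``less than'' is replaced by ``at most''.
\end{enumerate}
\end{theorem-main}

Thus the $o(1)$ error in Slutsky's theorem can be replaced by $g(n)/n$, however slowly $g\ge 1$ grows, with no multiplicative constant and for every $n$. Theorem \ref{thm:balanced} gives a similar bound for any finite set of gaps with prescribed frequencies, and Proposition \ref{prop:bounded} identifies the flows for which $g$ can be bounded. As an application, we determine when the cross section in Slutsky's theorem can be generating.

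\begin{theorem-nn}[see Theorem \ref{thm:uniform}]
A free Borel flow has a generating $\{\alpha,\beta\}$-regular cross section with $S_n/n\to\rho$ uniformly if and only if the supremum of the entropies of its invariant probability measures is less than
\[ \frac{-\rho\log\rho-(1-\rho)\log(1-\rho)}{\rho\alpha+(1-\rho)\beta}. \]
\end{theorem-nn}

\subsection{Balance versus universality}

Part (II) says that the flow over $Y_g$ contains a copy of every free Borel flow of smaller entropy. Related embedding theorems are due to A.~Quas and T.~Soo \cite{QS}, for ergodic automorphisms and time-one maps of flows over shifts of finite type, and to F.~Garc\'ia-Ramos, R.~Pavlov and C.~Reyes \cite{GPR}, for subshifts given by upper bounds on $S_n$. Our targets are more constrained. If $\rho$ is irrational and $g(n)=o(n)$, then $Y_g$ has no periodic points, and so it contains no shift of finite type.

Flows having a measure of entropy greater than $h_g$ never embed. For those having measures of entropy exactly $h_g$, Corollary \ref{cor:ae} reduces the question to an almost everywhere one. We do not classify the measures of entropy $h_g$ that embed.

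\medskip
Section \ref{sec:basic} lists the results we quote, and Section \ref{sec:mixing} proves that the conditions in (I) are necessary. Section \ref{sec:overview} outlines the constructions. Sections \ref{sec:phases} and \ref{sec:balanced} complete the proof of (I), without using Slutsky's theorem. Part (II) occupies Sections \ref{sec:height}--\ref{sec:critical}, and Section \ref{sec:uniform} contains the application.

\section{Basic concepts}\label{sec:basic}

\subsection{Cross sections}

A flow $\mff$ on $\Omega$ is written additively, as $x+t$. Its orbit equivalence relation and its free part are Borel \cite[Section 2]{Slu}. If the flow is free and $x,x'$ lie on one orbit, then $x'-x$ denotes the real $t$ with $x+t=x'$, which is a Borel function of the pair. A \textbf{cross section} is a Borel set that meets every orbit in a set unbounded in both directions, with gaps bounded below by a positive constant. We put $\gap_\cs(x)=\phi_\cs(x)-x$. The following consequence of Wagh's theorem is \cite[Corollary 2.3]{Slu}.

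\begin{proposition}\label{prop:wagh}
If $0<a<b$, then every free Borel flow has a cross section with all gaps in $[a,b]$.
\end{proposition}

\subsection{Entropy}

\textit{All measures below are Borel probability measures, and ergodic measures are understood to be invariant.}

For an invariant measure $\mu$ of a flow, $h(\mu)$ is the entropy of the time-one map. It is the average of the entropies of the ergodic components of $\mu$. We let $h(\mff)$ be the supremum of these numbers, and $h(\mff)=0$ if there is no invariant measure. We use the following facts.
\begin{enumerate}
\item[(E1)] (Ambrose \cite{Amb}, Abramov \cite{Abr}.) Consider a flow under a function $\tau$ that is bounded away from $0$ and $\infty$. The formula $\mu=(\nu\times\mathrm{Leb})/\int\tau\,d\nu$ gives a bijection between the invariant measures $\nu$ of the base and the invariant measures $\mu$ of the flow, and $h(\nu)=h(\mu)\int\tau\,d\nu$.
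\item[(E2)] Every Borel flow has an invariant Borel function $\ent:\Omega\to[0,\infty]$ such that, for each ergodic $\mu$, the equality $\ent=h(\mu)$ holds $\mu$-almost everywhere. It is the composition of Varadarajan's ergodic decomposition map \cite{Var} with the Borel function $\mu\mapsto h(\mu)$.
\item[(E3)] (Hochman \cite[Corollary 1.2]{Hoc}.) Let $k\ge2$, and let $T$ be a Borel automorphism without periodic points, all of whose invariant measures have entropy less than $\log k$. Then there is a Borel map $\xi$ into a $k$-element set such that $x\mapsto(\xi(T^jx))_{j\in\Z}$ is injective.
\item[(E4)] (Rokhlin--Sinai; see \cite[\S12]{Rok}.) Let $T$ be a measure preserving automorphism of a standard probability space. If the translates of a $\sigma$-algebra $\mathcal A$ under $T$ form a monotone sequence that generates the full $\sigma$-algebra, then every finite partition generating a process of zero entropy is $\mathcal A$-measurable modulo null sets.
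\end{enumerate}
For subshifts we also use the variational principle and the upper semicontinuity of entropy \cite{Wal}. Finally, Bernoulli flows \cite{Orn} provide free mixing flows of any prescribed positive entropy.

\subsection{Balanced sequences}

A \textbf{rate} is a function $g:\Z^{>0}\to[1,\infty)$ with $g(n)\to\infty$. It need not be monotone. Put
\[ Y_g=\bigl\{y\in\{0,1\}^\Z : |y_i+\dots+y_{i+n-1}-\rho n|\le g(n)\text{ for all }i\in\Z,\ n\ge1\bigr\}. \]
Let $\tau(y)=\alpha$ if $y_0=1$ and $\tau(y)=\beta$ otherwise. Let $\Sigma_g=\{(y,u):y\in Y_g,\ 0\le u<\tau(y)\}$ be the flow under $\tau$ over the shift. By (E1),
\begin{equation}\label{eq:hg}
h_g:=h(\Sigma_g)=\sup_\nu\frac{h(\nu)}{\int\tau\,d\nu},
\end{equation}
where $\nu$ ranges over the invariant measures on $Y_g$.

An \textbf{embedding} of flows is an equivariant Borel injection. A generating $g$-balanced cross section gives an embedding $x+u\mapsto(\pi_\cs(x),u)$ into $\Sigma_g$. Conversely, the preimage of $Y_g\times\{0\}$ under an embedding is such a cross section. In particular, such a cross section can exist only if $h(\mff)\le h_g$.

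\section{Mixing flows}\label{sec:mixing}

A single mixing flow already forces the conditions in part (I).

\begin{proposition}\label{prop:mixing}
Suppose a free Borel flow preserves a mixing measure $\mu$ and has a $g$-balanced cross section $\cs$. Then $g(n)\to\infty$, and each interval $[\rho n-g(n),\rho n+g(n)]$ contains at least two integers.
\end{proposition}

\begin{proof}
Let $K_n$ be the set of values of $S_n$. For $0<\epsilon<\min\{\alpha,\beta\}$ put $A=\cs+[0,\epsilon)$. By (E1), $\mu(A)$ is a positive constant times $\epsilon$. Each point of $A$ is back in $A$ at one of the times $k\alpha+(n-k)\beta$ with $k\in K_n$, and all these times are at least $n\min\{\alpha,\beta\}$. Mixing therefore gives
\[ \mu(A)\le|K_n|\bigl(\mu(A)^2+o(1)\bigr)\quad\text{as }n\to\infty. \]
Hence $\liminf|K_n|\ge1/\mu(A)$. Letting $\epsilon\to0$, we get $|K_n|\to\infty$, and $g(n)\to\infty$ follows from $|K_n|\le2g(n)+1$. If some $K_n$ were a singleton, then so would be $K_{jn}$ for every $j$, which is impossible.
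\end{proof}

\section{Overview of the proof}\label{sec:overview}

\subsection{The big picture}

A line of positive slope in the plane crosses the vertical and horizontal integer lines in a very even pattern. This is the classical source of Sturmian sequences and of cut-and-project tilings \cite{dB}. A flow that factors onto a suitable linear flow on $\T^2$ therefore has a cross section with $|S_n-\rho n|\le1$.

Most flows have no such factor. We show that every free flow has one up to a drift, which runs along a dense one-parameter subgroup of $\T^2$ and grows as slowly as we please. The direction of the drift is chosen so that it affects the order of the gaps but not their lengths.

The drift is a sum of bumps placed at markers of increasing scales. As in \cite{Rud,Slu}, convergence comes from summable corrections. Realizing such corrections by Lipschitz perturbations is an idea used in \cite{Slu3}, and the shift of markers in Lemma \ref{lem:markers} is a device of C.~Boykin and S.~Jackson \cite{BJ}. The rate comes from compactness of the torus, which bounds the height of the bumps of each level before their width is chosen.

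\subsection{Generating case}

We apply part (I) with two very long gaps, take a generator for the induced automorphism by (E3), and write its symbols into the long gaps. This requires almost as many code words as the entropy of $Y_g$ allows. However, words of $Y_g$ cannot be concatenated freely, because the constraints have infinite range. Lemma \ref{lem:flat} resolves this by showing that almost all the entropy is carried by words whose partial sums stay within a fixed distance of a line.

\section{Slowly drifting phases}\label{sec:phases}

\textit{Throughout this section, $\mff$ is a free Borel flow on $\Omega$.}

\subsection{Markers}

Let $r_1,r_2,\dots$ be positive reals with $r_{k+1}\ge20r_k$.

\begin{lemma}\label{lem:markers}
There are cross sections $\cs_k$, with gaps at least $10r_k$, such that $\liminf_k\dist(x,\cs_k)/r_k\le1/2$ for every $x\in\Omega$.
\end{lemma}

\begin{proof}
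By Proposition \ref{prop:wagh}, take $\cs_k'$ with gaps in $[10r_k,11r_k]$. For each $x$ and $k$ there is $j\in\{0,\dots,11\}$ with $\dist(x,\cs'_k+jr_k)\le r_k/2$. So for each $x$ some $j$ satisfies
\[ \liminf_k\dist(x,\cs'_k+jr_k)/r_k\le1/2. \]
The least such $j$ is a Borel function $j(x)$. It is constant on orbits, because $r_k\to\infty$. Put $\cs_k=\{z+j(z)r_k:z\in\cs'_k\}$.
\end{proof}

A \textbf{marker} is an element of the disjoint union of the $\cs_k$, and its \textbf{level} is the index $k$. A marker $z$ of level $n$ \textbf{covers} a marker $y$ of level $k$ if they lie on one orbit, $k<n$, and
\[ |y-z|\le r_n+4r_k. \]
At most one marker of each level covers $y$, and by Lemma \ref{lem:markers} some marker does. Let $p(y)$ be the covering marker of least level. The map $p$ is Borel. We call $y,p(y),p^2(y),\dots$ the \textbf{ray} of $y$.

\begin{lemma}\label{lem:tree}
Markers on a common orbit have the following properties.
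\begin{enumerate}[(i)]
\item Let $y,y',z$ have levels $k<j<n$. If $z$ covers $y$ and $|y-y'|\le3r_j$, then $z$ covers $y'$.
\item Any two rays have a common tail.
\item For any point $x$ of the orbit, all but finitely many markers $z$ of a given ray satisfy $|x-z|\le2r_n$, where $n$ is the level of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $|y'-z|\le r_n+4r_k+3r_j\le r_n+4r_j$.

(ii) Suppose $z$ covers $y$. Either $p(y)=z$, or $p(y)$ has smaller level than $z$, in which case $z$ covers $p(y)$ by (i). By induction, $z$ lies on the ray of $y$. Now let $y,y'$ be any two markers. For infinitely many $n$ we have $\dist(y,\cs_n)\le3r_n/4$ and $|y-y'|\le r_n/4$, so a single marker covers both.

(iii) If $z$ has level $n$ and lies on the ray of $y$, then $|y-z|\le r_n+5\sum_{j<n}r_j\le3r_n/2$. Also $|x-y|\le r_n/2$ for large $n$.
\end{proof}

\subsection{Phases}

We use the maximum norm on $\R^m$ and the quotient norm on $\T^m=\R^m/\Z^m$. Let $V\subseteq\R^m$ be a linear subspace whose image in $\T^m$ is dense, and let $w\in\R^m$.

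\begin{definition}
A \textbf{phase} with \textbf{drift} $c$ is a Borel map $\Phi:\Omega\to\T^m$ such that
\[ \Phi(x+t)=\Phi(x)+tw+c(x,t)\quad\text{for all }x\in\Omega,\ t\in\R, \]
where $c:\Omega\times\R\to V$ is Borel and $c(x,s+t)=c(x,s)+c(x+s,t)$.
\end{definition}

\begin{theorem}\label{thm:phase}
Let $\eta>0$, and let $\omega:[0,\infty)\to(0,\infty)$ be non-decreasing and unbounded. There is a phase whose drift satisfies $\|c(x,t)\|\le\min\{\eta|t|,\omega(|t|)\}$ for all $x$ and $t$.
\end{theorem}

\begin{proof}
For each $k\ge1$ fix a finite ordered set $F_k\subseteq V$ such that every $u\in\T^m$ satisfies $\|u+s\|\le2^{-k}$ for some $s\in F_k$. Let $R_k$ bound the norms of the elements of $F_k$ in $\R^m$. Put $r_0=1$, and choose $r_k\ge20r_{k-1}$ so large that $\lambda_k=R_k/r_k$ satisfies
\begin{equation}\label{eq:scales}
\lambda_kr_{k-1}\le2^{-k}\quad\text{and}\quad\min\{2R_k,\lambda_kt\}\le2^{-k}\min\{\eta t,\omega(t)\}\ \text{ for all }t\ge0.
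\end{equation}
To obtain the second condition, pick $t_k$ with $\omega(t_k)\ge2^{k+1}R_k$, and require $\lambda_k\le2^{-k}\eta$ and $\lambda_kt_k\le2^{-k}\omega(0)$. Take markers for these scales.

\smallskip
\textbf{Step 1:} The bumps. We shall assign a vector $s_y\in F_k$ to each marker $y$ of level $k$. Let $b:\R\to[0,1]$ equal $1$ on $[-2,2]$, vanish outside $(-3,3)$, and be affine on $[-3,-2]$ and $[2,3]$. Set
\[ f_k(x)=\sum_y b\Bigl(\frac{x-y}{r_k}\Bigr)s_y, \]
where $y$ runs over the markers of level $k$ on the orbit of $x$. The summands have disjoint supports. So, whatever the $s_y$ are, $f_k$ is bounded by $R_k$ and is $\lambda_k$-Lipschitz along orbits.

Suppose $y$ has level $k$ and $z=p(y)$ has level $n$. Let $s_y$ be the first element of $F_k$ for which
\begin{equation}\label{eq:choice}
\Bigl\|(y-z)w+s_y+\sum_{k<j<n}f_j(y)\Bigr\|\le2^{-k}\quad\text{in }\T^m.
\end{equation}
This is a recursion on the integer $n-k$. Indeed, $f_j(y)$ involves only a marker $y'$ of level $j$ with $|y-y'|\le3r_j$. By Lemma \ref{lem:tree}(i), $z$ covers $y'$, so the levels of $y'$ and $p(y')$ differ by at most $n-j<n-k$. Thus $y\mapsto s_y$ is well defined, and the same induction shows that it is Borel.

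Put
\[ c(x,t)=\sum_{k\ge1}\bigl(f_k(x+t)-f_k(x)\bigr). \]
By \eqref{eq:scales}, the series converges and obeys the required bound. It takes values in $V$, and $c(x,s+t)=c(x,s)+c(x+s,t)$.

\smallskip
\textbf{Step 2:} The limit. For a marker $y$ of level $k$ and a point $x$ on its orbit, let
\[ \Phi_y(x)=(x-y)w+\sum_{j<k}f_j(x)\in\T^m. \]
Let $z=p(y)$ have level $n$, and suppose that $|x-y|\le2r_k$. Then $f_k(x)=s_y$, and $\|f_j(x)-f_j(y)\|\le2\lambda_jr_k\le2^{1-j}$ for $j>k$. Hence \eqref{eq:choice} gives
\[ \|\Phi_z(x)-\Phi_y(x)\|=\Bigl\|(y-z)w+\sum_{k\le j<n}f_j(x)\Bigr\|\le3\cdot2^{-k}. \]
By Lemma \ref{lem:tree}(iii), $\Phi_y(x)$ converges as $y$ moves along a ray. By Lemma \ref{lem:tree}(ii), the limit $\Phi(x)$ does not depend on the ray. It is a Borel function of $x$, since we may use the ray of the last point of $\cs_1$ before $x$. Computing $\Phi(x)$ and $\Phi(x+t)$ along the same ray, we get $\Phi(x+t)-\Phi(x)=tw+c(x,t)$.
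\end{proof}

\section{Balanced cross sections}\label{sec:balanced}

\subsection{From phases to cross sections}

Let $m\ge2$, and let $\vec\alpha=(\alpha_1,\dots,\alpha_m)$ consist of distinct positive reals that are not all rational multiples of one another. Let $\vec\rho=(\rho_1,\dots,\rho_m)$ be a probability vector with positive entries. We take
\[ V=\vec\alpha^{\perp},\qquad w=\vec\rho/\langle\vec\alpha,\vec\rho\,\rangle. \]
No non-zero integer vector is proportional to $\vec\alpha$. So no non-trivial character of $\T^m$ is trivial on $V$, and the image of $V$ is dense. Put
\[ \kappa_i=1+(m-2)\rho_i,\qquad L=(m+1)\max_i\alpha_i. \]
For a cross section with gaps in $\{\alpha_1,\dots,\alpha_m\}$, let $S^i_n(x)$ be the number of gaps equal to $\alpha_i$ among the $n$ gaps following $x$.

\begin{lemma}\label{lem:round}
Let $\eta<\min_iw_i$, and let $\omega\ge0$ be non-decreasing. Suppose a free Borel flow has a phase $\Phi$ with $\|c(x,t)\|\le\min\{\eta|t|,\omega(|t|)\}$. Then it has a cross section with gaps in $\{\alpha_1,\dots,\alpha_m\}$ such that
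\[ |S_n^i(x)-\rho_in|\le\kappa_i\bigl(1+\omega(Ln)\bigr)\quad\text{for all }x,\ n\text{ and }i. \]
\end{lemma}

Informally, we lay down a gap of length $\alpha_i$ each time the $i$th coordinate of the phase passes through zero.

\begin{proof}
For a point $x_0$, the curve $t\mapsto\Phi(x_0+t)$ has a lift $\gamma(t)=\gamma(0)+tw+c(x_0,t)$ to $\R^m$. Each coordinate of $\gamma$ is an increasing bi-Lipschitz bijection of $\R$, and
\begin{equation}\label{eq:time}
\langle\vec\alpha,\gamma(t)-\gamma(0)\rangle=t.
\end{equation}
A \textbf{crossing} of type $i$ is a pair $(x,i)$ with $\Phi(x)_i=0$. The crossings on one orbit, ordered lexicographically, have order type $\Z$. Let $\theta(x,i)\in[0,1]^m$ be the lift of $\Phi(x)$ in which a vanishing $j$th coordinate is lifted to $0$ if $j\le i$, and to $1$ if $j>i$. Define a Borel map on crossings by
\[ P(x,i)=x-\langle\vec\alpha,\theta(x,i)\rangle. \]

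For a crossing with $x=x_0+t$, consider $z(x,i)=\gamma(t)-\theta(x,i)\in\Z^m$. Its $j$th coordinate is the value of $\gamma_j$ at the last crossing of type $j$ that is not later than $(x,i)$. So passing to the next crossing, say of type $j$, adds the $j$th basis vector to $z$. By \eqref{eq:time},
\[ P(x,i)=x_0+\langle\vec\alpha,z(x,i)-\gamma(0)\rangle, \]
and therefore this step advances $P$ by $\alpha_j$. It follows that $P$ is injective, and that its image is a Borel cross section with the required gaps.

Consider $n$ consecutive gaps, and let $k\in\Z^m$ count those of each length. They lie between the images of two crossings, located at points $x$ and $x+t$ and having lifts $\theta$ and $\theta'$. Then
\[ k=tw+c(x,t)+\theta-\theta'. \]
Pairing with $\vec\alpha$ gives $0\le t\le(n+m)\max_i\alpha_i\le Ln$. Hence $\|k-tw\|\le1+\omega(Ln)$. The functional $v\mapsto v_i-\rho_i\sum_jv_j$ vanishes at $w$, takes the value $k_i-\rho_in$ at $k$, and has norm $1-\rho_i+(m-1)\rho_i=\kappa_i$. The estimate follows.
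\end{proof}

\begin{theorem}\label{thm:balanced}
For every rate $g$, every free Borel flow has a cross section with gaps in $\{\alpha_1,\dots,\alpha_m\}$ such that
\[ |S^i_n(x)-\rho_in|\le\bigl(1+(m-2)\rho_i\bigr)g(n)\quad\text{for all }x,\ n\text{ and }i. \]
\end{theorem}

\begin{proof}
For fixed $n$, the numbers $|k-\rho_in|/\kappa_i$ with $k\in\Z$ and $i\le m$ have no accumulation point. Choose $g^+(n)>g(n)$ so that none of them lies in $(g(n),g^+(n)]$. The function
\[ \omega(t)=\min\{g^+(n)-1:n\ge1,\ Ln\ge t\} \]
is positive, non-decreasing and unbounded. Theorem \ref{thm:phase} and Lemma \ref{lem:round} give a cross section with $|S_n^i(x)-\rho_in|/\kappa_i\le g^+(n)$. Since $S^i_n(x)$ is an integer, the left side is at most $g(n)$.
\end{proof}

\begin{corollary}\label{cor:part1}
Part (I) of the Main Theorem holds.
\end{corollary}

\begin{proof}
Necessity is Proposition \ref{prop:mixing}. For sufficiency, note that an interval centered at $\rho n$ that contains two integers contains every integer within distance $1$ of $\rho n$. So replacing $g$ by the rate $\max\{g,1\}$ changes neither $Y_g$ nor the notion of a $g$-balanced cross section. Now apply Theorem \ref{thm:balanced} with $m=2$.
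\end{proof}

The same observation shows that it is enough to prove part (II) for rates.

\subsection{Bounded discrepancy}

The next statement is the analogue for cross sections of the classical link between bounded ergodic sums and eigenvalues (see \cite{Hal}). From now on $m=2$, $\ell=\rho\alpha+(1-\rho)\beta$, and $w=(\rho,1-\rho)/\ell$.

\begin{proposition}\label{prop:bounded}
A free Borel flow has a $g$-balanced cross section for some bounded $g$ if and only if there is a Borel map $\Phi:\Omega\to\T^2$ with $\Phi(x+t)=\Phi(x)+tw$ for all $x$ and $t$. In that case one can take $g\equiv1$.
\end{proposition}

\begin{proof}
Given $\Phi$, apply Lemma \ref{lem:round} with $\omega=0$. Conversely, let $\cs$ be $g$-balanced with $g$ bounded. Put $b(x)=\limsup_n(S_n(x)-\rho n)$, so that $S_1(x)-\rho=b(x)-b(\phi_\cs(x))$. Let $v=(\beta,-\alpha)/\ell$. Checking the two possible values of $S_1(x)$ gives
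\[ \gap_\cs(x)\,w=\bigl(S_1(x),1-S_1(x)\bigr)-\bigl(S_1(x)-\rho\bigr)v. \]
Thus $b(x)v+\gap_\cs(x)w=b(\phi_\cs(x))v$ in $\T^2$. We may therefore set $\Phi(x+t)=b(x)v+tw$ for $x\in\cs$ and $t\in\R$.
\end{proof}

\section{Height functions}\label{sec:height}

\textit{In Sections \ref{sec:height}--\ref{sec:critical} we fix a rate $g$. We assume that $g(1)=1$, which does not change $Y_g$.}

\subsection{Extension}

For $n\in\Z\setminus\{0\}$ let $d_0(n)=\lfloor\rho n+g(|n|)\rfloor$, and for $n\in\Z$ let
\[ d(n)=\min\{d_0(n_1)+\dots+d_0(n_l): l\ge0,\ n_i\ne0,\ n_1+\dots+n_l=n\}. \]
The numbers $d_0(n)-\rho n$ are positive and tend to infinity with $|n|$. So only finitely many tuples have $\sum_i(d_0(n_i)-\rho n_i)$ below any given bound. It follows that the minimum exists, that $d$ is subadditive, that $d(0)=0$, and that
\begin{equation}\label{eq:proper}
d(n)-\rho n>0\ \text{ for }n\ne0,\qquad d(n)-\rho n\to\infty\ \text{ as }|n|\to\infty.
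\end{equation}

A \textbf{height function} on $I\subseteq\Z$ is a map $f:I\to\Z$ with $f(j)-f(i)\le d(j-i)$ for all $i,j\in I$. Since $d(1)\le1$ and $d(-1)\le0$, its increments $f(i+1)-f(i)$ lie in $\{0,1\}$. The height functions on $\Z$ are exactly the integer valued functions whose sequence of increments belongs to $Y_g$. The next lemma is McShane's extension formula \cite{McS} in this setting.

\begin{lemma}\label{lem:extend}
If $f$ is a height function on a non-empty set $I$, then
\[ \hat f(u)=\max_{i\in I}\bigl(f(i)-d(i-u)\bigr) \]
is a height function on $\Z$ that extends $f$.
\end{lemma}

\begin{proof}
Fix $i_0\in I$. The terms are integers bounded above by $f(i_0)+d(u-i_0)$, so the maximum exists. If $u\in I$, it is attained at $i=u$. Finally, $d(i-u)\le d(i-u')+d(u'-u)$ gives $\hat f(u')-\hat f(u)\le d(u'-u)$.
\end{proof}

\begin{lemma}\label{lem:slope}
We have $h_g>0$. For every $t<h_g$ there is an invariant measure $\nu$ on $Y_g$ such that $r=\nu(y_0=1)$ lies in $(0,1)$ and
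\begin{enumerate}[(i)]
\item $h(\nu)>t\,(r\alpha+(1-r)\beta)$;
\item $d(n)-rn$ is positive for $n\ne0$ and tends to infinity with $|n|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $s\ge1$ with $d(n)-\rho n\ge2$ for $|n|\ge s$. Every $f:s\Z\to\Z$ with $0\le f(i)-\rho i<2$ is a height function, and there are two choices for each of its values. By Lemma \ref{lem:extend}, $Y_g$ has topological entropy at least $(\log2)/s$. Hence $h_g>0$.

By \eqref{eq:hg}, some invariant measure $\nu_1$, with frequency of ones $r_1$, satisfies (i). Integrating the inequality $f(n)-f(0)\le d(n)$ shows that $r_1n\le d(n)$ for all $n\in\Z$. Let $\nu_0$ be the law of the increments of $i\mapsto\lfloor\rho i+u\rfloor$, where $u$ is uniform in $[0,1)$. This is an invariant measure on $Y_g$ with frequency $\rho$. For small $\epsilon>0$, the measure $\nu=(1-\epsilon)\nu_1+\epsilon\nu_0$ satisfies (i) and has $0<r<1$. It satisfies (ii) by \eqref{eq:proper}, because $d(n)-rn\ge\epsilon(d(n)-\rho n)$.
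\end{proof}

\subsection{Flattening}

\begin{lemma}[Flattening]\label{lem:flat}
Let $\nu$ be an invariant measure on $Y_g$, let $r=\nu(y_0=1)$, and let $K,q\ge1$ be integers. There are at least
\[ \tfrac12\,e^{qKh(\nu)}(K+1)^{-q} \]
height functions $f$ on $\{0,\dots,qK\}$ such that $|f(i)-ri|\le K+2$ for all $i$.
\end{lemma}

What matters is that the bound $K+2$ does not depend on $q$. The proof exchanges parts of two height functions, an idea familiar from random surfaces \cite{She} and discrete convex analysis \cite{Mur}. It uses Daykin's inequality \cite{Day}: finite subsets $A,B$ of a distributive lattice satisfy $|A||B|\le|A\vee B||A\wedge B|$, where $A\vee B$ and $A\wedge B$ are the sets of pairwise joins and meets.

\begin{proof}
For $a\in\Z^{q+1}$, let $P(a)$ be the number of height functions on $\{0,\dots,qK\}$ with $f(iK)=a_i$ for $0\le i\le q$. Adding an integer constant to $a$ does not change $P(a)$. Height functions are closed under pointwise maxima and minima, so Daykin's inequality gives
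\begin{equation}\label{eq:daykin}
P(a)P(a')\le P(a\vee a')P(a\wedge a').
\end{equation}

Let $f$ be the random height function with $f(0)=0$ whose increments are distributed according to $\nu$, and let $a(f)=(f(iK))_{i=0}^q$. This vector takes at most $(K+1)^q$ values, and its mean is $(riK)_{i=0}^q$. The Shannon entropy $\sh(f)$ satisfies
\[ qKh(\nu)\le\sh(f)\le q\log(K+1)+\mathbb E\log P(a(f)). \]
Approximate the law of $a(f)$ by a rational one with the same support. This gives a finite list $a^1,\dots,a^J$ with two properties. First, the geometric mean of the $P(a^j)$ is at least the number in the statement. Second, the average $\bar a$ of the list has $\bar a_0=0$ and $|\bar a_i-riK|\le1$ for all $i$.

Let $Q(a)=\sum_{i,i'}(a_i-a_{i'})^2$ and $\osc(a)=\max_ia_i-\min_ia_i$. Among the lists $c^1,\dots,c^J$ of integer vectors with average $\bar a$ and $\prod P(c^j)\ge\prod P(a^j)$, choose one that minimizes the non-negative integer $\sum Q(c^j)$. We claim that $\osc(c^j-c^l)\le1$ for all $j,l$.

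Otherwise, there is an integer $s$ strictly between the minimum and the maximum of some $\delta=c^j-c^l$. Replace $c^j$ and $c^l$ by
\[ c^j\vee(c^l+s)\quad\text{and}\quad\bigl(c^j\wedge(c^l+s)\bigr)-s. \]
Their sum is unchanged, and by \eqref{eq:daykin} the product of the values of $P$ does not decrease. Their difference becomes $|\delta-s|+s$. This brings no two coordinates of $\delta$ farther apart, and it brings the extreme ones strictly closer. So $Q$ of the difference decreases. By the parallelogram law $\sum Q(c^j)$ decreases too, which is a contradiction.

Averaging over $l$ gives $\osc(c^j-\bar a)\le1$ for every $j$. Choose $j$ with $P(c^j)$ largest, and subtract a constant so that $c_0^j=0$. Then $|c^j_i-riK|\le2$ for all $i$. Every height function counted by $P(c^j)$ therefore satisfies $|f(i)-ri|\le K+2$.
\end{proof}

\section{Generating cross sections}\label{sec:generating}

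Let $r\in(0,1)$ and let $N$ be a prime. Let $y\in\{0,1\}^\Z$ be the sequence of increments of $f:\Z\to\Z$, and put $D(i)=f(i)-ri$. Call $i$ an \textbf{$N$-peak} of $y$ if $D(i)>D(u)$ whenever $0<|u-i|\le N/2$. We say that $y$ has \textbf{type} $(r,N)$ if $f(n)/n\to r$ as $n\to\infty$ and the $N$-peaks form a coset of $N\Z$.

A sequence has at most one type. Indeed, it determines $r$. If $N<N'$, then every $N'$-peak is an $N$-peak, so having both types $(r,N)$ and $(r,N')$ would force $N$ to divide the prime $N'$.

\begin{lemma}[Coding]\label{lem:coding}
Let $0\le t<h_g$. There is $r\in(0,1)$ such that the following holds for all sufficiently large primes $N$. Every free Borel flow with $h(\mff)\le t$ has a generating $g$-balanced cross section whose gap sequences all have type $(r,N)$.
\end{lemma}

\begin{proof}
Take $\nu$ and $r$ from Lemma \ref{lem:slope}. Put
\[ \ell_r=r\alpha+(1-r)\beta,\qquad e(n)=d(n)-rn,\qquad e_*(n)=\min_{|k|\ge n}e(k). \]
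The function $e_*$ is non-negative, non-decreasing and unbounded. Call $D:I\to\R$ a \textbf{profile} if $i\mapsto D(i)+ri$ is a height function. This means that $D(i)+ri\in\Z$ and $D(j)-D(i)\le e(j-i)$ for all $i,j\in I$. By Lemma \ref{lem:extend}, a profile extends to a profile on $\Z$ by
\begin{equation}\label{eq:extend}
\hat D(u)=\max_{i\in I}\bigl(D(i)-e(i-u)\bigr).
\end{equation}

\smallskip
\textbf{Step 1:} Code words. Choose $K$ so that $h'=h(\nu)-K^{-1}\log(K+1)$ exceeds $t\ell_r$. Put $B=K+2$ and $G=2B+3$. Choose an integer $s\ge1$ with $e_*(s)\ge2G$, and let $b\in rs+\Z$ satisfy $B+2\le b<B+3$.

Let $N\ge2s+K$ be a prime, and let $M$ be the largest multiple of $K$ not exceeding $N-2s$. Lemma \ref{lem:flat} gives a set $\mathcal W$ of at least $\frac12\exp(h'M)$ profiles on $\{0,\dots,M\}$, all bounded in absolute value by $B$. For all large primes $N$ we have
\begin{equation}\label{eq:many}
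\log|\mathcal W|>tN\ell_r\quad\text{and}\quad rN\notin\Z.
\end{equation}

\smallskip
\textbf{Step 2:} A coarse cross section. Write $rN=p+\rho'$ with $p\in\Z$ and $0<\rho'<1$, and put
\[ \alpha'=(p+1)\alpha+(N-p-1)\beta,\qquad\beta'=p\alpha+(N-p)\beta. \]
The matrix of coefficients has determinant $N$, so $\alpha'$ and $\beta'$ are rationally independent. Also $\rho'\alpha'+(1-\rho')\beta'=N\ell_r$. Define a rate by
\[ g'(1)=g'(2)=1,\qquad g'(k)=\min\bigl\{\sqrt k,\ \tfrac12e_*((k-2)N)\bigr\}\ \text{ for }k\ge3. \]
By Theorem \ref{thm:balanced}, there is a cross section $\cs'$ that is $g'$-balanced for the parameters $\alpha',\beta',\rho'$. Let $T=\phi_{\cs'}$.

Since $g'(k)=o(k)$, the mean gap of $\cs'$ is $N\ell_r$ for every $T$-invariant measure. By (E1), all these measures have entropy at most $tN\ell_r$. By (E3) and \eqref{eq:many}, there is a Borel map $\xi:\cs'\to\mathcal W$ such that $x\mapsto(\xi(T^jx))_{j\in\Z}$ is injective.

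\smallskip
\textbf{Step 3:} Writing the code words. Fix $x\in\cs'$ and let $W_j=\xi(T^jx)$. Define $E_j$ for $j\in\Z$ by $E_0=0$ and $E_{j+1}-E_j=\pi_{\cs'}(x)_j-\rho'$. Then $E_j+rjN\in\Z$ and $|E_{j+k}-E_j|\le g'(k)$. Write $[i]=\lfloor i/N\rfloor$. For all integers $i,u,j$ with $|j-[u]|\le1$ we have
\begin{equation}\label{eq:drift}
|E_{[i]}-E_j|\le\max\bigl\{1,\tfrac12e_*(|i-u|)\bigr\},
\end{equation}
because $k=|[i]-j|$ satisfies $(k-2)N\le|i-u|$.

Let $I$ consist of the points $jN$ and the blocks $jN+s+\{0,\dots,M\}$, for $j\in\Z$. Define $D:I\to\R$ by
\[ D(jN)=E_j,\qquad D(jN+s+i)=E_j-b+W_j(i)\quad(0\le i\le M). \]
The choice of $b$ ensures that $D(i)+ri\in\Z$. It also ensures that $-G\le D(i)-E_{[i]}\le0$ on $I$, and that $D(i)\le E_{[i]}-2$ on the blocks.

We check that $D$ is a profile. For two points of one block, the required inequality is inherited from $W_j$. Any other two distinct points $i,u\in I$ are at least $s$ apart, so $e_*(|i-u|)\ge2G$. Then \eqref{eq:drift} gives
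\[ |D(i)-D(u)|\le G+\tfrac12e_*(|i-u|)\le e_*(|i-u|). \]

Let $y(x)\in Y_g$ be the sequence of increments of $i\mapsto\hat D(i)+ri$. It is a Borel function of $x$. Replacing $x$ by $Tx$ replaces $D$ by $D(\cdot+N)-E_1$. By \eqref{eq:extend}, $y(Tx)$ is therefore $y(x)$ shifted by $N$ places.

The number of ones among $y(x)_0,\dots,y(x)_{N-1}$ is $E_1+rN=p+\pi_{\cs'}(x)_0$. So the $N$ gaps encoded by these symbols add up exactly to $\gap_{\cs'}(x)$. Subdivide each gap of $\cs'$ in this way, and call the resulting cross section $\cs$. Then $\pi_\cs(x)=y(x)$ for $x\in\cs'$, and hence $\cs$ is $g$-balanced.

\smallskip
\textbf{Step 4:} Reading the code words. We claim that
\begin{equation}\label{eq:peak}
\hat D(u)<E_j\quad\text{whenever }0<|u-jN|\le N/2.
\end{equation}
Here $|j-[u]|\le1$, so \eqref{eq:drift} applies. We must show that $D(i)-E_j<e(i-u)$ for each $i\in I$.
\begin{itemize}
\item If $i=jN$, the left side is $0$ and the right side is positive.
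\item If $i$ is another multiple of $N$, then $|i-u|\ge N/2\ge s$. So $D(i)-E_j\le\frac12e_*(|i-u|)<e(i-u)$.
\item If $i$ lies in a block, then $D(i)-E_j\le-2+1+\frac12e_*(|i-u|)<e(i-u)$.
\end{itemize}
This proves \eqref{eq:peak}. Every integer is within $N/2$ of a multiple of $N$, so the $N$-peaks of $y(x)$ are exactly the multiples of $N$. Since $\hat D(jN)=E_j=O(\sqrt{|j|})$, the sequence $y(x)$ has type $(r,N)$, and so do its shifts.

Finally, let $z\in\cs$. Write $z=\phi_\cs^i(x)$ with $x\in\cs'$ and $0\le i<N$. The peaks of $\pi_\cs(z)$ determine $i$, and hence $y(x)$. As $\hat D(0)=0$, this determines $\hat D$, then all $E_j$ and $W_j$, and therefore $x$. Thus $\cs$ is generating.
\end{proof}

\begin{theorem}\label{thm:generating}
If every ergodic measure of a free Borel flow has entropy less than $h_g$, then the flow has a generating $g$-balanced cross section.
\end{theorem}

\begin{proof}
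Choose $0=t_0<t_1<\cdots$ converging to $h_g$. Using (E2), put $\Omega_j=\{t_{j-1}\le\ent<t_j\}$ for $j\ge1$. The set $\{\ent\ge h_g\}$ carries no invariant measure, and we add it to $\Omega_1$. Apply Lemma \ref{lem:coding} to each $\Omega_j$ with $t=t_j$, using pairwise distinct primes. Gap sequences from different pieces have different types, so the union of the resulting cross sections is generating.
\end{proof}

For an arbitrary flow, the only obstruction comes from its measures of large entropy.

\begin{corollary}\label{cor:ae}
A free Borel flow has a generating $g$-balanced cross section if and only if it has one on some invariant Borel set $\Omega_0$ that is conull for every ergodic measure of entropy at least $h_g$.
\end{corollary}

\begin{proof}
Only sufficiency needs proof. Shrinking $\Omega_0$, we may assume that $\ent\ge h_g$ on it. Let $\iota_0:\Omega_0\to\Sigma_g$ be an embedding.

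Let $U$ be the free part of the flow over $Y_g$ with gaps $2\alpha$ and $2\beta$. Then $h(U)\le h_g/2$. By Theorem \ref{thm:generating} for these gaps, every free Borel flow without invariant measures embeds into $U$. The same theorem for $\alpha$ and $\beta$ gives an embedding $\iota_1:(\Omega\setminus\Omega_0)\sqcup U\to\Sigma_g$.

Let $Z\subseteq\Omega_0$ be the $\iota_0$-preimage of the range of $\iota_1$. An ergodic measure on $Z$ would have entropy both at least $h_g$ and less than $h_g$. So $Z$ has no invariant measure, and there is an embedding $\iota_2:Z\to U$. We embed $\Omega$ into $\Sigma_g$ by using $\iota_0$ on $\Omega_0\setminus Z$, $\iota_1\circ\iota_2$ on $Z$, and $\iota_1$ on $\Omega\setminus\Omega_0$.
\end{proof}

\section{The critical entropy}\label{sec:critical}

It remains to show that the inequality in Theorem \ref{thm:generating} must be strict. We use a zero entropy process of large subexponential complexity, in the spirit of J.~Serafin's proof that there is no universal system of zero entropy \cite{Ser}. Distances between words are Hamming distances.

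\begin{lemma}\label{lem:slow}
Let $U(n)=e^{o(n)}$. There is a shift invariant measure $\kappa$ of zero entropy on $\{0,1\}^\Z$ such that, for infinitely many $n$, every ball of radius $n/4$ in $\{0,1\}^n$ has $\kappa$-probability less than $1/(2U(n))$.
\end{lemma}

\begin{proof}
We work in the compact metrizable space of measures invariant under both the shift and the flip $0\leftrightarrow1$. Let $\kappa$ be such a measure and let $k\ge1$. Let $\kappa_k'$ be the law of the periodic repetition of one $\kappa$-distributed block of length $k$. Let $\kappa_k''$ be the law of a concatenation of independent such blocks. In both cases we shift by a uniform offset in $\{0,\dots,k-1\}$. Both sequences of measures converge to $\kappa$.

Each $\kappa_k'$ has zero entropy. By upper semicontinuity, the measures of zero entropy form a dense $G_\delta$ set.

Under $\kappa_k''$, and given the offset, the distance to a fixed word of length $n$ has mean $n/2$. It is a sum of independent contributions from pieces of length at most $k$. By Hoeffding's inequality, each ball of radius $n/4$ has probability at most $e^{-n/(8k)}$. So, for every $n_0$, the open set of measures satisfying the required inequality for some $n\ge n_0$ is dense. Baire's theorem completes the proof.
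\end{proof}

\begin{theorem}\label{thm:critical}
There is a free Borel flow with $h(\mff)=h_g$ that has no generating $g$-balanced cross section.
\end{theorem}

\begin{proof}
Let $\mathcal L_n$ be the set of words of length $n$ occurring in $Y_g$, and let $|v|$ be the total length of the gaps encoded by a word $v$. Put
\[ a_n=\log\sum_{v\in\mathcal L_n}e^{-h_g|v|},\qquad m_n(v)=e^{-h_g|v|-a_n}, \]
so that $m_n$ is a probability measure on $\mathcal L_n$. By \eqref{eq:hg} and the variational principle, the potential $-h_g\tau$ has pressure zero. As $(a_n)$ is subadditive, we get $0\le a_n=o(n)$. Apply Lemma \ref{lem:slow} with $U(n)=\exp\sqrt{n(a_n+\log n)}$ to obtain $\kappa$.

Let $\tau_0=\min\{\alpha,\beta\}$ and $C=\max\{\alpha,\beta\}/\tau_0$. Take the product of a free Bernoulli flow of entropy $h_g$ with the flow over $\kappa$ under the constant function $\tau_0$. The product measure $\mu$ has entropy $h_g$. Almost every ergodic component of $\mu$ has the Bernoulli flow as a factor, so almost all components have entropy exactly $h_g$. Let $\mff$ be the restriction of the product to the conull set $\{\ent=h_g\}$. It is free, and $h(\mff)=h_g$.

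Suppose that $\mff$ embeds into $\Sigma_g$, and write its points as $x=(y,u)$. By (E1), $\mu$ corresponds to a measure $\nu$ on $Y_g$ with $h(\nu)=h_g\int\tau\,d\nu$.

\smallskip
\textbf{Step 1:} The past. Let $\mathcal A$ be the $\sigma$-algebra generated by $u$ and the $y_i$ with $i\le0$. Let $Q(x)$ be the current symbol in the second factor of the product, and let $q_n(x)=(Q(x+i\tau_0))_{0\le i<n}$. This word is distributed according to $\kappa$. By (E4) for the time-$\tau_0$ map, $q_n$ is $\mathcal A$-measurable.

The conditional law of $y_1\dots y_n$ given $\mathcal A$ equals its conditional law under $\nu$ given $(y_i)_{i\le0}$. Let $\Delta\ge0$ be the relative entropy of this law with respect to $m_n$. Then
\[ \int\Delta\,d\nu=-nh(\nu)+nh_g\int\tau\,d\nu+a_n=a_n. \]
Hence $\int\Delta\,d\mu\le Ca_n$, and $\Delta\le4Ca_n$ outside a set of $\mu$-measure at most $1/4$.

\smallskip
\textbf{Step 2:} The future. Choose $k$ and a $\{0,1\}$-valued function $Q'$ of $y_{-k},\dots,y_k$ and $\lfloor2^ku\rfloor$ such that $\mu(Q\ne Q')\le1/128$. Let $q_n'(x)$ have entries $Q'(x+i\tau_0)$ for $0\le i<n-k$, followed by $k$ zeros.

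The word $q'_n(x)$ depends only on $y_{-k},\dots,y_n$ and on the position of $u$ relative to the $O(n^3)$ numbers
\[ p\alpha+p'\beta-i\tau_0+j2^{-k},\qquad0\le p,p',i\le n,\quad0\le j\le2^k\max\{\alpha,\beta\}. \]
So $q_n'=F(\theta,y_1\dots y_n)$ for some function $F$ and some $\mathcal A$-measurable $\theta$ that takes $O(n^3)$ values.

For large $n$, the mean distance between $q_n$ and $q_n'$ is at most $n/64$. So this distance exceeds $n/8$ with probability at most $1/8$. Outside a set of measure at most $1/4$, the set of words
\[ A(x)=\{v\in\mathcal L_n:\dist(F(\theta(x),v),q_n(x))\le n/8\} \]
therefore has conditional probability at least $1/2$ given $\mathcal A$.

\smallskip
\textbf{Step 3:} Counting. Call $x$ good if it lies outside both exceptional sets. The good points have measure at least $1/2$. For a good $x$, the log-sum inequality gives $\Delta\ge\frac12\log(1/m_n(A(x)))-\log2$, whence
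\[ m_n(A(x))\ge\tfrac14e^{-8Ca_n}. \]
If two good points have the same $\theta$ and their words $q_n$ are more than $n/4$ apart, then their sets $A(x)$ are disjoint. Take a maximal such separated family for each value of $\theta$. It follows that the words $q_n$ of all good points are covered by $O(n^3e^{8Ca_n})$ balls of radius $n/4$.

For large $n$ this number is at most $U(n)$, so one of the balls has $\kappa$-probability at least $1/(2U(n))$. This contradicts the choice of $\kappa$.
\end{proof}

Lemma \ref{lem:slope} and Theorems \ref{thm:generating} and \ref{thm:critical} prove part (II) of the Main Theorem.

\section{Generators with uniform frequency}\label{sec:uniform}

We return to the cross sections of Slutsky's theorem, for which no rate is fixed in advance. Put $\sh(\rho)=-\rho\log\rho-(1-\rho)\log(1-\rho)$, and recall that $\ell=\rho\alpha+(1-\rho)\beta$.

\begin{theorem}\label{thm:uniform}
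For a free Borel flow $\mff$, the following are equivalent.
\begin{enumerate}[(i)]
\item There is a generating $\{\alpha,\beta\}$-regular cross section on which $S_n/n\to\rho$ uniformly.
\item $h(\mff)<\sh(\rho)/\ell$.
\item For every rate $g$ there are a constant $B$ and a generating $(g+B)$-balanced cross section.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $Y$ be the closure of the set of gap sequences. Every invariant measure on $Y$ has frequency $\rho$, and so has mean gap $\ell$. Let $\nu$ be a measure of maximal entropy on $Y$. Then $h(\mff)\le h(\nu)/\ell$ by (E1). We have $h(\nu)\le\sh(\rho)$, with equality only for the product measure. That measure is not carried by $Y$, since $Y$ omits long runs of ones.

(ii)$\Rightarrow$(iii). We may replace $g(n)$ by $\min\{g(n),\sqrt n\}$. Then every invariant measure on $Y_{g+B}$ has mean gap $\ell$, so $\ell h_{g+B}$ is the topological entropy of $Y_{g+B}$.

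Fix $k$ and let $B=2k+2$. Consider the sequences that have exactly $\lfloor\rho(j+1)k\rfloor-\lfloor\rho jk\rfloor$ ones in the block $[jk,(j+1)k)$, for every $j$. They all belong to $Y_{g+B}$. By Stirling's formula, each block can be filled in $e^{k(\sh(\rho)-o(1))}$ ways as $k\to\infty$. Hence $h_{g+B}>h(\mff)$ for large $k$, and Theorem \ref{thm:generating} applies.

(iii)$\Rightarrow$(i). Take $g(n)=\sqrt n$.
\end{proof}

\end{document}
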